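\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cN{{\mathcal N}}
\def\sL{{\mathscr L}}
\def\sF{{\mathscr F}}
\def\sG{{\mathscr G}}
\def\md{{\mathsf d}}
\def\dif{{\mathrm d}}
\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Critical and supercritical SDEs]{Well-posedness of critical and
supercritical SDEs without Schauder estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sL_t$ be a stable-like operator of order $\alpha\in(0,1]$ with a possibly
singular L\'evy measure, a H\"older continuous jump intensity and a
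$\beta$-H\"older drift. We give a short proof of the theorem of Song and Xie that
the martingale problem for $\sL_t$ is well-posed if $\alpha+\beta>1$, or if
$\alpha+\beta=1$ and the drift is small. An arbitrary solution is coupled with a
process having finitely many jumps by reversing the signs of some jumps, and It\^o's
formula is applied to an explicit function of the difference. The endpoint
$\alpha=1$, $\beta=0$ needs one more step, an $L^2$ energy inequality. We also prove
their pathwise uniqueness theorem directly. No Kolmogorov equation is solved.
\end{abstract}

\maketitle

\section{Introduction}

A L\'evy type operator prescribes the drift and the jump rates of a process, and one
would like to know how little regularity is needed for these data to determine the
process. Let $\alpha\in(0,1]$, let $\nu$ be a L\'evy measure of $\alpha$-stable type
on $\R^d$, and put
$$
z^{(\alpha)}:=1_{\{\alpha=1\}}1_{\{|z|\leq1\}}z,\qquad
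D_z\varphi(x):=\varphi(x+z)-\varphi(x)-z^{(\alpha)}\cdot\nabla\varphi(x).
$$
The operator studied here is
\begin{align}\label{oper}
\sL_t\varphi(x):=\int_{\R^d}D_z\varphi(x)\,\sigma(t,x,z)\nu(\dif z)
+b(t,x)\cdot\nabla\varphi(x).
\end{align}
It corresponds to the stochastic differential equation (SDE)
\begin{align}\label{sde}
\dif X_t=b(t,X_t)\dif t+\int_0^\infty\!\!\int_{\R^d}
z\,1_{\{r\leq\sigma(t,X_{t-},z)\}}\,\cN^{(\alpha)}(\dif z,\dif r,\dif t).
\end{align}
Here $\cN$ is a Poisson random measure with intensity $\nu(\dif z)\dif r\dif t$, and
$\cN^{(\alpha)}:=\cN-1_{\{\alpha=1\}}1_{\{|z|\leq1\}}\nu(\dif z)\dif r\dif t$.

\vspace{2mm}
For $\alpha\leq1$ the drift is not a term of lower order. Tanaka, Tsuchiya and
Watanabe \cite{TTW} showed that uniqueness in law can fail for a $\beta$-H\"older
drift when $\alpha+\beta<1$. For equations driven by stable noise, weak uniqueness
results on the other side of this threshold, or at it, are in \cite{Kul,Zhao,CZZ,CMP}.
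Pathwise uniqueness for $\beta>1-\alpha/2$ was studied in \cite{Pri,CSZ,CZZ}. Song
and Xie \cite{SX} treated \eqref{oper} with singular $\nu$ and state-dependent
$\sigma$. They obtained weak well-posedness for $\alpha+\beta\geq1$, with a smallness
condition in the case of equality, and strong well-posedness for Besov coefficients.
Their proof solves the Kolmogorov equation in Besov and H\"older spaces, by means of
paraproducts, commutator estimates and freezing of coefficients. Later work on
Schauder estimates in this regime includes \cite{LiZ,HWW,LZ}, and a parametrix
construction for stable-like operators is given in \cite{KKS}.

\vspace{2mm}
Our aim is to prove the main results of \cite{SX} without this regularity theory. The
argument for weak uniqueness is as follows. Given any solution $X$, we build from its
noise a process $Y^n$ that has only jumps larger than $1/n$. Some of the jumps come
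from a symmetric L\'evy measure, so $Y^n$ may reverse them by any predictable rule
that is even in the jump, and its law does not change. We reverse a jump exactly when
this lowers $\Phi(X-Y^n)$ on average, where $\Phi$ is homogeneous of degree
$\gamma<1$. At distance $\rho$ the reversals gain $\rho^{\gamma-\alpha}$, while the
drift costs $\rho^{\gamma-1+\beta}$. Comparing the two gives the condition
$\alpha+\beta\geq1$. Gronwall's inequality then yields $X-Y^n\to0$, which identifies
the law of $X$. The complete argument consists of Lemma \ref{lyap} and Proposition
\ref{coup}. It covers every case of weak well-posedness in \cite{SX} except that of a
merely measurable drift with $\alpha=1$, where we add an energy inequality for the
law of $X_t$. For pathwise uniqueness we write the difference of two solutions as the
solution of a linear Young equation.

\vspace{2mm}
Several ideas are borrowed. Pairing a reflection with a concave function goes back to
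Lindvall and Rogers \cite{LR} and, in analytic form, to Ishii and Lions \cite{IL}; see
\cite{BCI,LuW} for non-local versions. Liang and Wang \cite{LW} used a coupling to
prove regularity of semigroups with jump kernel $\sigma(x,z)\nu(\dif z)$. They assume
well-posedness, and their coupling needs $\nu$ to overlap with its translates. Kulik
and Scheutzow \cite{KS} proved weak uniqueness by coupling an arbitrary solution with
well-posed approximations. The scheme closest to ours is that of Han \cite{Han}, who
did this for the stochastic heat equation with a reflection coupling and a concave
function. What we add is the reversal rule and a non-radial $\Phi$, which together
handle every non-degenerate spectral measure. Our energy inequality combines Nash's
argument \cite{Nash} with Krylov's device of mollifying the law of a solution, as used
in \cite{CMP}. For pathwise uniqueness we use the $L^1$ estimate for jump integrals
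from \cite{Gra,Kur}, a one-step approximation in the spirit of Debussche and Fournier
\cite{DF}, and the reduction to a linear Young equation, as in \cite{GG}.

\vspace{2mm}
Section 2 contains the statements and Section 3 the standard facts that we use. The
coupling and the energy inequality are in Section 4. The theorems are proved in
Section 5.

We write $B_R:=\{|x|\leq R\}$, and $f\preceq g$ if $f\leq Cg$. The constants $c,C>0$
may change from line to line. All functions are Borel, and bounds on $b$ hold at every
point.

\section{Statement of main results}

Let $\mathbb L^\alpha$ be the class of measures that have the polar form
$s^{-1-\alpha}\dif s\,\Sigma(\dif\theta)$, where $\Sigma$ is a finite symmetric
measure on the unit sphere whose support spans $\R^d$. The hypotheses below are those
of \cite{SX}. The first two are in force throughout the paper.

\begin{enumerate}
\item[{\bf(H$^\nu$)}] $\nu(B_1^c)<\infty$, and $\nu_1\leq\nu\leq\nu_2$ on $B_1$ for
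some $\nu_1,\nu_2\in\mathbb L^\alpha$.
\item[{\bf(H$^\sigma_1$)}] $0<\kappa_0\leq\sigma\leq\kappa_1$, and
$|\sigma(t,x,z)-\sigma(t,y,z)|\leq\kappa_2|x-y|^\vartheta$ whenever $|x-y|\leq1$,
where $\vartheta\in(0,1]$.
\item[{\bf(H$^\sigma_2$)}] For some $q>d/\alpha$ and some function
$\varrho\in B^0_{q,\infty}$, for all $t$ and almost all $x,y$,
\begin{align}\label{lip}
\begin{split}
\md_t(x,y)&:=\int_{\R^d}|\sigma(t,x,z)-\sigma(t,y,z)|(|z|\wedge1)\nu(\dif z)\\
&\leq|x-y|\big(\varrho(x)+\varrho(y)\big).
\end{split}
\end{align}
\item[{\bf(H$^b_1$)}] $b\in L^\infty(\R_+;B^\beta_{p,\infty})$, where
$\beta>1-\alpha$ and $d/(\alpha+\beta-1)<p\leq\infty$.
\item[{\bf(H$^b_2$)}] The norm of $b$ is small in $L^\infty(\R_+;C_b^{1-\alpha})$ if
$\alpha<1$, and in $L^\infty(\R_+\times\R^d)$ if $\alpha=1$.
\item[{\bf(H$^b_3$)}] $b\in L^\infty(\R_+;B^\beta_{p,\infty})$, where
$\beta>1-\alpha/2$ and $2d/\alpha<p\leq\infty$.
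\end{enumerate}

The first two results concern weak solutions.

\begin{theorem}\label{main1}
Under {\bf(H$^b_1$)}, the martingale problem for $\sL_t$ has exactly one solution
from each $x\in\R^d$. Equivalently, weak existence and uniqueness in law hold for
\eqref{sde}.
\end{theorem}

\begin{theorem}\label{main2}
The same is true under {\bf(H$^b_2$)}. The required smallness depends only on
$d,\alpha,\nu_1,\kappa_0$ and $\vartheta$.
\end{theorem}

The third concerns strong solutions.

\begin{theorem}\label{main3}
Under {\bf(H$^\sigma_2$)} and {\bf(H$^b_3$)}, equation \eqref{sde} has a pathwise
unique strong solution from each $x\in\R^d$.
\end{theorem}

\begin{remark}\label{conv}\rm
These are Theorems 2.2, 2.4 and 2.6 in the arXiv version of \cite{SX}, whose operator
is \eqref{oper}. The SDE displayed there compensates the small jumps also when
$\alpha<1$. Read literally, this replaces $b$ by $b-\bar b$, where
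$\bar b(t,x):=\int_{B_1}z\sigma(t,x,z)\nu(\dif z)$. We use \eqref{sde} because its
generator is $\sL_t$. For the first two theorems this is the only possible reading in
general: $-\bar b$ can be a multiple of ${\rm sgn}(x)(|x|\wedge1)^\vartheta$ with
$\vartheta<1-\alpha$, the drift in the counterexample of \cite{TTW}. Theorem
\ref{main3} holds with either convention; see Remark \ref{last}.
\end{remark}

\section{Preliminaries}

We use three general facts about martingale problems.
\begin{enumerate}
\item[(M1)] The solutions of the martingale problem for $\sL_t$ are the laws of the
weak solutions of \eqref{sde} \cite[Theorem 2.3]{Kur}. In particular, test functions
in $C_b^2$ are allowed.
\item[(M2)] Fix $\nu$ and the initial law. Solutions for operators \eqref{oper} with
uniformly bounded $b$ and $\sigma\geq0$ form a tight family on the Skorokhod space,
and their limits have no fixed discontinuities. This is Aldous' criterion \cite{Ald}.
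\item[(M3)] If the one-dimensional marginals are unique for every starting time and
point, then so are the laws. See \cite[Theorem 6.2.3]{SV} and
\cite[Theorem 4.4.2]{EK}.
\end{enumerate}

Put $k:=\kappa_01_{B_1}\dif\nu_1/\dif\nu$, so that $0\leq k\leq\kappa_0$. The atoms of
$\cN$ with $r\leq k(z)$ make $X$ jump regardless of its position. Their intensity in
$z$ is the symmetric measure $\kappa_01_{B_1}\nu_1$. By non-degeneracy and scaling,
there is $c_0>0$ with
\begin{align}\label{nd}
\int_{\R^d}\big(1-\cos(\zeta\cdot z)\big)\nu_1(\dif z)\geq c_0|\zeta|^\alpha .
\end{align}

Fix a smooth $\chi$ with $1_{B_1}\leq\chi\leq1_{B_2}$, and a smooth probability
density $\phi$ that is supported in $B_1$ and positive on $B_{1/2}$. Let
$P(x):=c_d(1+|x|^2)^{-(d+1)/2}$ be the Poisson kernel. Kernels are rescaled by
$P_\ell:=\ell^{-d}P(\cdot/\ell)$, and convolutions act in $x$. Then
$\widehat{P_\ell}(\zeta)=\e^{-\ell|\zeta|}$ and
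\begin{align}\label{poi}
\ell|\nabla P_\ell|+\ell^2|\nabla^2P_\ell|\preceq P_\ell,\qquad
P_\ell(x+y)\preceq P_\ell(x)\quad\text{for }|y|\leq2\ell .
\end{align}

The rest of this section is needed only for Theorem \ref{main3}. Let $\Lambda_j$,
$j\geq-1$, be the usual dyadic blocks \cite{BCD}, so that
$\|f\|_{B^\beta_{p,\infty}}=\sup_j2^{\beta j}\|\Lambda_jf\|_p$. For $j\geq0$ the
spectrum of $\Lambda_jf$ lies in $\{2^{j-1}\leq|\zeta|\leq2^{j+1}\}$. Each block is
reproduced by a Schwartz kernel at scale $\ell=2^{-j}\wedge1$, and hence
\begin{align}\label{bern}
|\Lambda_jf|+\ell|\nabla\Lambda_jf|+\ell^2|\nabla^2\Lambda_jf|
\preceq P_\ell*|\Lambda_jf|.
\end{align}

Let $\sigma'_t(z),\sigma''_t(z)\geq0$ be bounded and predictable, and put
$I:=1_{\{r\leq\sigma'\}}-1_{\{r\leq\sigma''\}}$. Define
$$
J_t:=\int_0^t\!\!\iint zI\,\dif\cN^{(\alpha)},\qquad
V_t:=\int_0^t\!\!\iint(|z|\wedge1)|I|\,\big(\dif\cN+\nu(\dif z)\dif r\dif u\big).
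$$
The definitions give, for the total variation of $J$ and the compensator $\hat V$ of
$V$,
\begin{align}\label{L1}
1\wedge{\rm Var}_{[0,t]}J\leq V_t,\qquad
\hat V_t=2\int_0^t\!\!\int|\sigma'_u-\sigma''_u|(|z|\wedge1)\nu(\dif z)\dif u .
\end{align}
With this estimate, Picard iteration and interlacing of the large jumps give a strong
solution of \eqref{sde} when $b$ is bounded and Lipschitz in $x$ and
$\md_t(x,y)\preceq|x-y|$; see \cite{Gra,Kur}. This remains true if the atoms in a
fixed set of $(z,r)$ are removed from the noise.

Finally, let $\lambda\in(1/2,1)$, and let $[A]$ be the $1/\lambda$-variation seminorm
of a continuous path $A$ on $[0,T]$. By \cite{FV},
\begin{align}\label{var}
[A]^2\preceq\int_0^T\!\!\int_0^T\frac{|A_t-A_u|^2}{|t-u|^{1+2\lambda}}\,\dif u\dif t .
\end{align}
If $A$ is matrix-valued and Lipschitz, and $\dot M=-M\dot A$ with $M_0={\rm Id}$, then
\begin{align}\label{young}
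\sup_{t\leq T}\big(|M_t|+|M_t^{-1}|\big)\leq C\exp\big(C[A]^{1/\lambda}\big),
\qquad C=C(d,\lambda).
\end{align}
Indeed, on any interval $[u,t]$ Young's inequality \cite{You} gives
$[M]\preceq[A](|M_u|+[M])$. So $|M|$ at most doubles on an interval where $[A]$ is
small, and $1+C[A]^{1/\lambda}$ such intervals cover $[0,T]$. The same argument
applies to $M^{-1}$.

\section{Supercritical and critical estimates}

Fix $\delta\in(0,\vartheta/3]$, with $\delta<1-\alpha$ if $\alpha<1$. Set
$$
\gamma:=\alpha+\delta\ \text{ if }\alpha<1,\qquad
\gamma:=1-\delta\ \text{ if }\alpha=1,\qquad |w|_*:=(|w|\wedge1)^\gamma .
$$

\subsection{A Lyapunov function}

We need a function that, at each point, is concave in some direction in which the
noise can jump. The function $|w|^\gamma$ does not have this property for the
cylindrical measure in $d\geq2$: on the diagonal it is convex along every axis.

\begin{lemma}\label{lyap}
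There are $c_1,C_1>0$, depending only on $d,\alpha,\nu_1,\delta$, and functions
$\Phi_\eps\in C_b^2(\R^d)$, $0<\eps<1$, with the following properties. Writing
$\rho:=(|w|\vee\eps)\wedge1$,
\begin{gather}
c_1|w|_*1_{\{|w|\geq\eps\}}\leq\Phi_\eps(w)\leq C_1|w|_*,\qquad
|\nabla\Phi_\eps(w)|\leq C_1\rho^{\gamma-1},\label{f1}\\
|D_z\Phi_\eps(w)|\leq C_1\rho^{\gamma-\alpha-\delta}(|z|\wedge1)^{\alpha+\delta}.
\label{f2}
\end{gather}
Moreover, $G_\eps(w,z):=2\Phi_\eps(w)-\Phi_\eps(w+2z)-\Phi_\eps(w-2z)$ satisfies
\begin{align}\label{f3}
\int_{B_1}G_\eps(w,z)^+\nu_1(\dif z)\geq c_1|w|^{\gamma-\alpha},\qquad
\eps\leq|w|\leq1 .
\end{align}
\end{lemma}

\begin{proof}
Choose a basis $\theta_1,\dots,\theta_d$ of unit vectors in the support of $\nu_1$.
Write $w=\sum_iw_i\theta_i$ and set
$$
\Phi(w):=\sum_{j=1}^d\big(w_j^2+\eta^2|w|^2\big)^{\gamma/2}.
$$
Let $|w|=1$, pick $i$ with $|w_i|\geq1/d$, and differentiate twice along $\theta_i$.
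As $\eta\to0$, the contribution of the term $j=i$ tends to
$-\gamma(1-\gamma)|w_i|^{\gamma-2}\leq-c$, uniformly in such $w$. For $j\neq i$, the
function $Q:=w_j^2+\eta^2|w|^2$ has $\partial_{\theta_i}^2Q=2\eta^2$. By concavity of
$s\mapsto s^{\gamma/2}$,
$$
\partial_{\theta_i}^2Q^{\gamma/2}\leq\gamma\eta^2Q^{\gamma/2-1}\leq\gamma\eta^\gamma .
$$
So we can fix $\eta>0$ such that each unit vector $w$ has an $i$ with
$\partial^2_{\theta_i}\Phi(w)<0$. The integrand in
$$
g(w):=\int_{|z|\leq|w|/4}\big[2\Phi(w)-\Phi(w+2z)-\Phi(w-2z)\big]^+\nu_1(\dif z)
$$
is then positive near $z=s\theta_i$ for small $s>0$, and these points lie in the
support of $\nu_1$. Thus $g$ is positive on the unit sphere, where it is also
continuous. It is homogeneous of degree $\gamma-\alpha$, so
$g(w)\geq c|w|^{\gamma-\alpha}$. Now put
$$
\Phi_\eps(w):=\big(\chi(w/2)-\chi(4w/\eps)\big)\Phi(w)+1-\chi(w/2).
$$
This equals $\Phi$ for $\eps/2\leq|w|\leq2$, which gives \eqref{f3}. Homogeneity gives
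\eqref{f1} and $|\nabla^2\Phi_\eps(w)|\preceq\rho^{\gamma-2}$.

It remains to check \eqref{f2}. For $|z|\leq\rho/2$, Taylor's formula bounds
$|D_z\Phi_\eps(w)|$ by $C\rho^\gamma|z|/\rho$ if $\alpha<1$, and by
$C\rho^\gamma(|z|/\rho)^2$ if $\alpha=1$. For $\rho/2<|z|\leq1$, \eqref{f1} bounds it
by $C|z|^\gamma+C1_{\{\alpha=1\}}\rho^{\gamma-1}|z|$. Each of these is at most
$C\rho^\gamma(|z|/\rho)^{\alpha+\delta}$. For $|z|>1$, use that $\Phi_\eps\leq C_1$
and $\gamma\leq\alpha+\delta$.
\end{proof}

\subsection{Reversing jumps}

Let $\omega(\rho):=\sup\{|b(t,x)-b(t,y)|:t\geq0,\ |x-y|\leq\rho\}$ and
$\eps_0:=\kappa_0c_1/(4C_1)$.

\begin{proposition}\label{coup}
Suppose that $b$ is bounded and that, for some $\rho_0\in(0,1]$,
\begin{align}\label{mod}
\omega(\rho)\leq\eps_0\rho^{1-\alpha}\ \text{ for }\rho\leq\rho_0,\qquad
\lim_{\rho\to0}\rho^{\gamma-1}\omega(\rho)=0 .
\end{align}
Then the martingale problem for $\sL_t$ has a solution for each initial law, and only
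one for each initial point. If $X,X'$ are any two solutions, $y\in\R^d$, and
$|f(x)-f(x')|\leq|x-x'|_*$ for all $x,x'$, then
\begin{align}\label{stab}
|\E f(X_t)-\E f(X'_t)|\leq C\e^{Ct}\big(\E|X_0-y|_*+\E|X'_0-y|_*\big).
\end{align}
The constant $C$ depends on $b$ only through $\rho_0$ and $\|b\|_\infty$.
\end{proposition}

\begin{proof}
{\it Step 1: approximation and existence.} The function
$b-\int_{|z|>1/n}z^{(\alpha)}\sigma\,\nu(\dif z)$ is bounded and uniformly continuous
in $x$, uniformly in $t$. Choose $b_n$ within $1/n$ of it and uniformly Lipschitz in
$x$. Consider a process that follows the vector field $b_n$ and jumps by $z$ at the
bounded rate
\begin{align}\label{rate}
1_{\{|z|>1/n\}}\sigma(t,Y_{t-},z)\nu(\dif z)\dif t .
\end{align}
Given its initial value, the process is a function of its jumps, and the law of the
jumps is determined by their compensator \eqref{rate} \cite{Jac}. Let $\mathbb Q^n_y$
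be its law when started at $y$. Its generator $\sL^n_t$ satisfies
$\sL^n_t\varphi\to\sL_t\varphi$ uniformly for $\varphi\in C_b^2$, and $\sL_t\varphi$
is bounded and continuous in $x$. So for any initial law, the limit points given by
(M2) solve the martingale problem.

{\it Step 2: the coupling.} Let $(X,\cN)$ be any weak solution of \eqref{sde}, and fix
$n$ and $\eps$. We define $Y$ on the same space and write $W:=X-Y$. The process $Y$
starts at $y$ and follows $b_n$ between jumps. At each atom $(z,r,t)$ of $\cN$ with
$|z|>1/n$ and $r\leq\sigma(t,Y_{t-},z)$, it jumps by
$$
-z\quad\text{if }r\leq k(z)\text{ and }G_\eps(W_{t-},z)>0,\qquad\quad
z\quad\text{otherwise}.
$$
Only finitely many atoms matter in a bounded time interval, so $Y$ is well defined and
adapted. The measure $k\nu$ is symmetric and $G_\eps$ is even in $z$. Hence the jump
measure of $Y$ has compensator \eqref{rate}. This is predictable also for the
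filtration of $Y$, so $Y$ has law $\mathbb Q^n_y$, whatever $X$ and $\eps$ are.

{\it Step 3: It\^o's formula.} A common jump moves $W$ by $2z$ if it is reversed, and
does not move $W$ otherwise. Put $\Delta(z):=\sigma(t,X_t,z)-\sigma(t,Y_t,z)$ and
$w:=W_t$. The drift of $\Phi_\eps(W_t)$ is
\begin{align*}
\mathcal D_t:={}&\big(b(t,X_t)-b(t,Y_t)\big)\cdot\nabla\Phi_\eps(w)
+\int\big[\Delta^+D_z\Phi_\eps(w)+\Delta^-D_{-z}\Phi_\eps(w)\big]\nu(\dif z)\\
&-\frac{\kappa_0}{2}\int_{B_1}G_\eps(w,z)^+\nu_1(\dif z),
\end{align*}
up to an error due to the choice of $b_n$ and to the jumps in $B_{1/n}$. This error is
at most $C_\eps e_n$, where
$e_n:=1/n+\int_{B_{1/n}}|z|^{\alpha+\delta}\nu(\dif z)\to0$. Let
$\rho:=(|w|\vee\eps)\wedge1$. Since $|\Delta|\preceq\rho^{3\delta}$, Lemma \ref{lyap}
gives, for $|w|\leq1$,
$$
\mathcal D_t\leq C_1\rho^{\gamma-1}\omega(\rho)+C\rho^{\gamma-\alpha+2\delta}
-\tfrac12\kappa_0c_1\rho^{\gamma-\alpha}1_{\{|w|\geq\eps\}}.
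$$
Choose $\rho_1\leq\rho_0$ with $C\rho_1^{2\delta}\leq\kappa_0c_1/4$, and let
$\eps<\rho_1$. There are three cases.
\begin{itemize}
\item If $|w|<\eps$, then
$\mathcal D_t\leq C_1\eps^{\gamma-1}\omega(\eps)+C\eps^\delta=:o_\eps$, and
$o_\eps\to0$ by \eqref{mod}.
\item If $\eps\leq|w|\leq\rho_1$, then $\mathcal D_t\leq0$ by \eqref{mod} and the
choice of $\eps_0$.
\item If $|w|>\rho_1$, then $\mathcal D_t\leq C\leq C'\Phi_\eps(w)$ by \eqref{f1} and
\eqref{f2}.
\end{itemize}
The function $\Phi_\eps$ and the drift are bounded, so we may take expectations. By
Gronwall's inequality,
$$
\E\Phi_\eps(W_t)\leq\e^{Ct}\big(\E\Phi_\eps(X_0-y)+t\,o_\eps+t\,C_\eps e_n\big),
$$
with $C$ independent of $n$ and $\eps$. Let $\eps=\eps_n\to0$ so slowly that
$C_{\eps_n}e_n\to0$. By \eqref{f1}, the resulting processes $Y^n$ satisfy
$$
\limsup_{n\to\infty}\E|X_t-Y^n_t|_*\leq C\e^{Ct}\,\E|X_0-y|_*,\qquad t\geq0 .
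$$
If $X_0=y$, the finite-dimensional distributions of $X$ are therefore the limits of
those of $\mathbb Q^n_y$. By (M1), this proves uniqueness. Comparing both $X$ and $X'$
with $\mathbb Q^n_y$ gives \eqref{stab}.
\end{proof}

\subsection{An energy inequality}

This subsection is used only for the case $\alpha=1$ of Theorem \ref{main2}. We say
that a probability measure $\mu$ has {\it finite energy} if
$\int_0^1\|P_\ell*\mu\|_2^2\,\dif\ell<\infty$. We write $\|\mu\|_2$ for the $L^2$ norm
of its density, and set it to $\infty$ if there is none. Put $\kappa:=\kappa_0c_0$.

\begin{lemma}\label{energy}
Let $\alpha=1$ and $\|b\|_\infty\leq\kappa/4$.

{\rm(i)} The marginals $\mu_t$ of any solution of the martingale problem have finite
energy for $t>0$. For $0<s<T$ we have $\int_s^T\|\mu_t\|_2^2\,\dif t\leq C_{s,T}$,
with a constant independent of $b$ and $\mu_0$.

{\rm(ii)} Two solutions with the same initial law of finite energy have the same
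marginals.
\end{lemma}

\begin{proof}
Let $\mu=\mu_t$ be the marginal of a solution, or the difference of two such
marginals. For $\ell\leq1$ put $v_\ell:=P_\ell*\mu$ and
$\bar v_\ell:=P_\ell*|\mu|$. Their $L^2$ norms decrease in $\ell$. Testing with
translates of $P_\ell$, and omitting $t$, we get for almost all times
\begin{align*}
\frac12\frac{\dif}{\dif t}\|v_\ell\|_2^2
={}&\langle P_\ell*(b\mu),\nabla v_\ell\rangle\\
&+\iiint\sigma(x,z)P_\ell(x-y)D_zv_\ell(y)\,\dif y\,\mu(\dif x)\nu(\dif z).
\end{align*}
The jumps $|z|>1$ contribute at most $C\|\bar v_\ell\|_2^2$. For $|z|\leq1$, put
$\theta:=\vartheta/2$, $\tilde\sigma:=\phi_\ell*\sigma$ and
$m(z):=(|z|/\ell)\wedge(|z|/\ell)^2$. By {\bf(H$^\sigma_1$)} and \eqref{poi},
\begin{gather*}
|\sigma(x,z)-\tilde\sigma(y,z)|\preceq(\ell+|x-y|)^\theta,\qquad
|D_{-z}\tilde\sigma(\cdot,z)|\preceq\ell^\theta m(z),\\
\|D_zv_\ell\|_2\preceq m(z)\|\bar v_\ell\|_2,\qquad
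\ell^\theta\!\int_{B_1}m\,\dif\nu\preceq\ell^{\theta-1}\log(2/\ell)
\preceq\ell^{\theta/2-1}.
\end{gather*}
The kernel $Q:=(1+|\cdot|)^\theta P$ is integrable, and $Q\preceq Q*P$ by \eqref{poi}.
Hence $\|Q_\ell*|\mu|\|_2\preceq\|\bar v_\ell\|_2$, and replacing $\sigma(x,z)$ by
$\tilde\sigma(y,z)$ in the triple integral costs at most
$C\ell^{\theta/2-1}\|\bar v_\ell\|_2^2$. After this replacement, the integral in $x$
gives $v_\ell(y)$. The identity $2vD_zv=D_z(v^2)-(v(\cdot+z)-v)^2$ yields
$$
2\int\tilde\sigma\,v_\ell D_zv_\ell\,\dif y
\leq\int v_\ell^2\,D_{-z}\tilde\sigma\,\dif y-\kappa_0\|v_\ell(\cdot+z)-v_\ell\|_2^2 .
$$
Integrating over $z\in B_1$ and using \eqref{nd}, we arrive at
$$
\frac{\dif}{\dif t}\|v_\ell\|_2^2\leq-2\kappa\big\||\nabla|^{1/2}v_\ell\big\|_2^2
+2\langle P_\ell*(b\mu),\nabla v_\ell\rangle+C\ell^{\theta/2-1}\|\bar v_\ell\|_2^2 .
$$

Now integrate over $\ell\in(\eps,R)$, using Plancherel's theorem and
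$\int_\eps^R2|\zeta|\e^{-2\ell|\zeta|}\dif\ell=\e^{-2\eps|\zeta|}-\e^{-2R|\zeta|}$.
The three terms on the right give at most
$$
\kappa\|v_R\|_2^2-\kappa\|v_\eps\|_2^2,\qquad
\|P_\eps*(b\mu)\|_2\|v_\eps\|_2\leq\tfrac\kappa4\|\bar v_\eps\|_2^2,\qquad
CR^{\theta/2}\|\bar v_\eps\|_2^2 .
$$
Fix $R\leq1$ with $CR^{\theta/2}\leq\kappa/4$. For $\eps\leq R/2$ put
$H(t):=\int_\eps^R\|v_\ell\|_2^2\,\dif\ell$. Then $\|v_R\|_2^2\leq2H/R$, so
\begin{align}\label{en}
H'\leq-\kappa\|v_\eps\|_2^2+\tfrac\kappa2\|\bar v_\eps\|_2^2+CH,
\end{align}
with $C$ independent of $\eps$.

(i) Here $\bar v_\eps=v_\eps$. Since $\|v_\ell\|_2^2\preceq\ell^{-d}$, we have
$H\leq\rho\|v_\eps\|_2^2+C\rho^{-d}$ for every $\rho>0$. Optimizing in $\rho$ gives
$\|v_\eps\|_2^2\geq cH^{1+1/d}$. So \eqref{en} implies $H'\leq-cH^{1+1/d}+CH$, and
therefore $H(t)\preceq1+t^{-d}$ uniformly in $\eps$. Integrate \eqref{en} over $[s,T]$
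and let $\eps\to0$.

(ii) For each of the two solutions, $H(0)$ is bounded uniformly in $\eps$. By
\eqref{en}, both have densities in $L^2((0,T)\times\R^d)$. For their difference
$H(0)=0$, and \eqref{en} gives
$$
\int_0^T\e^{-Ct}\|v_\eps\|_2^2\,\dif t
\leq\frac12\int_0^T\e^{-Ct}\|\bar v_\eps\|_2^2\,\dif t .
$$
As $\eps\to0$, both integrals tend to the finite number
$\int_0^T\e^{-Ct}\|\mu_t\|_2^2\,\dif t$, which must be zero. By weak continuity,
$\mu_t=0$ for all $t$.
\end{proof}

\section{Proofs of the main results}

The results of Section 4 hold for any starting time, by a shift of the coefficients.

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\beta-d/p>1-\alpha$, the Besov embedding theorem \cite{BCD} shows that $b$ is
bounded and that $\omega(\rho)\preceq\rho^{\beta'}$ for some $\beta'\in(1-\alpha,1)$.
If we take $\delta<\beta'$, then \eqref{mod} holds and Proposition \ref{coup} applies.
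\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} for $\alpha<1$]
If the H\"older norm of $b$ is at most $\eps_0$, then \eqref{mod} holds because
$\gamma>\alpha$. Apply Proposition \ref{coup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} for $\alpha=1$]
Let $\|b\|_\infty\leq(\eps_0/2)\wedge(\kappa/4)$. The drifts $b^n:=\phi_{1/n}*b$
satisfy \eqref{mod} with $\rho_0=1$. So they have solutions $X^n$ from any initial
law, and \eqref{stab} holds for them with a constant independent of $n$. Let
$X^\infty$ be a limit point given by (M2), and put $b^\infty:=b$. The $L^2$ bound of
Lemma \ref{energy}(i) passes to the limit. Hence for $\varphi\in C_c^\infty$, $s>0$
and $n\leq\infty$,
$$
\E\int_0^T|(b^n-b^m)\cdot\nabla\varphi|(t,X^n_t)\,\dif t
\leq Cs+C_{s,T}\|(b^n-b^m)\cdot\nabla\varphi\|_{L^2((0,T)\times\R^d)} .
$$
In the martingale identity for $X^n$, replace $b^n$ by $b^m$, which is continuous in
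$x$. Let $n\to\infty$, then $m\to\infty$, then $s\to0$. This shows that $X^\infty$
solves the martingale problem for $\sL_t$, and proves existence.

Let $X,X'$ be two solutions from $x$, and let $0<s<t$. Start the above approximation
at time $s$, once from the law of $X_s$ and once from that of $X'_s$. These laws have
finite energy. By Lemma \ref{energy}(ii), the limits have the same marginals as $X$
and $X'$. Passing to the limit in \eqref{stab}, we get
$$
|\E f(X_t)-\E f(X'_t)|\leq C\e^{Ct}\big(\E|X_s-x|_*+\E|X'_s-x|_*\big).
$$
The right side tends to $0$ as $s\to0$. Uniqueness follows from (M3).
\end{proof}

\subsection{Krylov's estimate}

From now on we assume {\bf(H$^\sigma_2$)} and {\bf(H$^b_3$)}, and work on $[0,T]$.
Choose $a_0\in(0,\alpha)$ with $a_0\geq\max\{d/q,\,2d/p,\,2-2\beta\}$. Lower $\beta$
to $1-a_0/2$, and fix $\eps:=(\alpha-a_0)/10$. For $0\leq a\leq a_0$ let
$\|g\|_{(a)}:=\sup_t\|g(t,\cdot)\|_{L^{d/a}+L^\infty}$. For $a\leq a'$ and $\ell\leq1$
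we have
\begin{align}\label{norm}
\|g\|_{(a')}\preceq\|g\|_{(a)},\qquad\|g^2\|_{(a)}\preceq\|g\|^2_{(a/2)},\qquad
\|P_\ell*g\|_{(a)}\preceq\ell^{a-a'}\|g\|_{(a')} .
\end{align}

Inequality \eqref{lip} forces $\varrho\geq0$ almost everywhere. By Fatou's lemma the
pseudo-metric $\md_t$ is lower semicontinuous. Averaging over small balls therefore
shows that \eqref{lip} holds whenever $x$ and $y$ are Lebesgue points of $\varrho$. We
first record a form of Morrey's inequality.

\begin{lemma}\label{morrey}
For small $\rho>0$ there is $g_\rho\geq0$ with $\|g_\rho\|_{(a_0)}\preceq\rho^{-\eps}$
such that
$$
O_\rho(t,x):=\sup_{|y-x|<\rho}\Big(\rho^{\alpha-2}|b(t,x)-b(t,y)|^2
+\rho^{-1}\md_t(x,y)\Big)\leq P_\rho*g_\rho(t,x).
$$
\end{lemma}

\begin{proof}
Let $\md$ be a lower semicontinuous pseudo-metric, and let $m_\ell(x)$ be its mean
over $(x+B_\ell)^2$. The triangle inequality along shrinking balls gives
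$$
\md(x,y)\preceq\sum_{i\geq-1}\big(m_{2^{-i}\rho}(x)+m_{2^{-i}\rho}(y)\big),
\qquad|x-y|<\rho .
$$
We have $m_\ell(y)\preceq m_{2\ell}(y')$ for $|y-y'|\leq\ell$. So for $\ell\leq2\rho$,
the $L^q$ norm of $x\mapsto\sup_{x+B_\rho}m_\ell$ is at most
$C(\rho/\ell)^{d/q}\|m_{2\ell}\|_q$. Summing over $i$, we see that a bound
$\|m_\ell\|_q\preceq\ell^s$ with $s>d/q$ implies
$\|\sup_{|w|<\rho}\md(\cdot,\cdot+w)\|_q\preceq\rho^s$.

This applies to $|b(t,x)-b(t,y)|$ with $(p,\beta)$ in place of $(q,s)$. It applies to
$\md_t$ with any $s\in(d/q,1)$, because $m_\ell\preceq\ell\,\phi_{2\ell}*\varrho$ and
$$
\|\phi_{2\ell}*\varrho\|_q\preceq\sum_j\big(1\wedge(2^j\ell)^{-1}\big)
\|\Lambda_j\varrho\|_q\preceq\log(2/\ell).
$$
Hence $\|O_\rho\|_{(a_0)}\preceq\rho^{-\eps}$. Finally,
$O_\rho(t,x)\preceq O_{2\rho}(t,x')$ for $|x-x'|<\rho$, so we can take
$g_\rho:=CO_{2\rho}$.
\end{proof}

Let {\bf K}$(a)$ be the statement that
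$$
\Big|\E\int_0^Tf(t,X_t)\,\dif t\Big|\preceq\|f\|_{(a)}
$$
for all solutions $X$ and all bounded $f$ that are uniformly Lipschitz in $x$. Clearly
{\bf K}$(0)$ holds. The next lemma will be used twice: to improve {\bf K}$(a)$, and to
control the linearized drift.

\begin{lemma}\label{smooth}
Assume {\bf K}$(a)$ for some $a\in[0,a_0]$. Let $a/2\leq a'\leq a_0$, $\ell\in(0,1]$
and $h:=\ell^{\alpha-\eps}$. Suppose that $F(t,x,y)$ satisfies
$$
|F|+\ell|\nabla_{x,y}F|\leq P_\ell*g(t,x)+P_\ell*g(t,y),\qquad g\geq0,
$$
and that each function $w\mapsto F(t,x+w,y+w)$ has spectrum in
$\{1/2\leq\ell|\zeta|\leq2\}$. Let $X,Y$ solve \eqref{sde} with the same noise and
filtration $(\sF_t)$, and put $F_t:=F(t,X_t,Y_t)$. Then
\begin{align}
\Big(\E\int_0^T|F_t|^2\dif t\Big)^{1/2}&\preceq\ell^{a/2-a'}\|g\|_{(a')},\label{s1}\\
\E\int_0^T\big|\E[F_t\,|\,\sF_{(t-h)^+}]\big|\,\dif t
&\preceq\ell^{a-a'+2\eps}\|g\|_{(a')} .\label{s2}
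\end{align}
\end{lemma}

\begin{proof}
Let $\|g\|_{(a')}=1$, and put $G_t:=P_\ell*g(t,X_t)+P_\ell*g(t,Y_t)$. By {\bf K}$(a)$
and \eqref{norm}, the bound \eqref{s1} holds for $G_t$, and hence for $F_t$. Also
$\|F\|_\infty\preceq\ell^{-a'}$. In proving \eqref{s2} we may therefore discard the
times $t<h$ and assume that $\ell$ is small. Fix $t\geq h$, and put $s:=t-h$,
$K:=\ell^{-\eps}$ and $\rho:=4K\ell$.

{\it Step 1: an independent part of the noise.} Let
$E:=\{(z,r):|z|\leq\ell,\ r\leq k(z)\}$ and
$S_u:=\int_s^u\!\iint_Ez\,\dif\cN^{(\alpha)}$. This is a symmetric L\'evy process, and
by scaling
$$
\E\,\e^{{\rm i}\zeta\cdot S_t}=\e^{-K\psi(\ell\zeta)},\qquad
\psi(\zeta):=\kappa_0\int_{B_1}\big(1-\cos(\zeta\cdot z)\big)\nu_1(\dif z).
$$
Similarly, $\E\,\e^{\zeta\cdot S_t/\ell}\leq\e^{CK|\zeta|^2}$ for $|\zeta|\leq1$. By
Doob's inequality, the event $\{\sup_{[s,t]}|S|>K\ell\}$ has probability at most
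$C\e^{-cK}$. The function $\psi$ is smooth, and positive away from $0$. So
$\e^{-K\psi}$, multiplied by a smooth cutoff to an annulus, has a Fourier transform
with $L^1$ norm at most $C\e^{-cK}$. The assumption on the spectrum now gives
\begin{align}\label{cancel}
|\E F(t,x+S_t,y+S_t)|\preceq\e^{-cK}\|F\|_\infty,\qquad x,y\in\R^d .
\end{align}

{\it Step 2: removing it from the equation.} Let $\xi$ be the strong solution on
$[s,t]$, with $\xi_s=X_s$, of \eqref{sde} with coefficients $\phi_\ell*b$ and
$\phi_\ell*\sigma$ and with the noise restricted to $E^c$. It exists by Section 3,
since $\phi_\ell*\varrho$ is bounded. It is measurable with respect to the
$\sigma$-field $\sG$ generated by $\sF_s$ and this restricted noise, and $S$ is
independent of $\sG$. We have
$$
R_u:=X_u-\xi_u-S_u=\int_s^u\big(b(v,X_v)-\phi_\ell*b(v,\xi_v)\big)\dif v+J_u .
$$
Here $J$ is as in \eqref{L1}, started at time $s$, with $\sigma'_v=\sigma(v,X_{v-},z)$
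and $\sigma''_v=\phi_\ell*\sigma(v,\xi_{v-},z)$. Let $\tau$ be the first time at which
$|R|\geq\ell$ or $|S|>K\ell$, capped at $t$. Before $\tau$, the mollifications involve
only points at distance less than $\rho$ from $X_v$. Apply the Cauchy--Schwarz
inequality to the drift and \eqref{L1} to $J$. This gives
\begin{align*}
\E\big(1\wedge|R_t|/\ell\big)^2
&\preceq\E\big(1\wedge|R_\tau|/\ell\big)^2+\e^{-cK}\\
&\preceq\big(\ell^{-2}h\rho^{2-\alpha}+\rho/\ell\big)\,
\E\int_{t-h}^tO_\rho(v,X_v)\,\dif v+\e^{-cK}.
\end{align*}
The factor in front of the integral is at most $CK^3$. Define $\xi'$ and $R'$ in the
same way from $Y$, and put $\Delta_t:=1\wedge\big((|R_t|+|R'_t|)/\ell\big)$. By Lemma
\ref{morrey}, {\bf K}$(a)$ and \eqref{norm},
\begin{align}\label{err}
\int_h^T\E\Delta_t^2\,\dif t\preceq K^3h\rho^{a-a_0-\eps}+\e^{-cK}
\preceq\ell^{a+5\eps}.
\end{align}

{\it Step 3: conclusion.} Using the mean value theorem and \eqref{poi} if
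$\Delta_t<1$, and the bound on $\|F\|_\infty$ if $\Delta_t=1$, we get
$$
|F_t-F(t,\xi_t+S_t,\xi'_t+S_t)|\preceq G_t\Delta_t+\ell^{-a'}\Delta_t^2 .
$$
By \eqref{cancel}, the conditional expectation of $F(t,\xi_t+S_t,\xi'_t+S_t)$ given
$\sG\supseteq\sF_s$ is at most $C\e^{-cK}\ell^{-a'}$ in absolute value. Now \eqref{s2}
follows from \eqref{err}, the bound \eqref{s1} for $G_t$, and the Cauchy--Schwarz
inequality.
\end{proof}

\begin{lemma}\label{krylov}
{\bf K}$(a_0)$ holds. Moreover, every solution $X$ almost surely spends zero time in
any given Lebesgue null set, and $\E\int_0^T\varrho(X_t)\,\dif t<\infty$.
\end{lemma}

\begin{proof}
Assume {\bf K}$(a)$ and put $a':=(a+\eps)\wedge a_0$. By \eqref{bern}, for $j\geq0$ we
may apply \eqref{s2} with $Y=X$, $F=\Lambda_jf(t,x)$, $\ell=2^{-j}$ and
$g=C|\Lambda_jf|$. The block $j=-1$ is bounded by \eqref{bern} and \eqref{norm}.
Summing over $j$, we get
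$$
\Big|\E\int_0^Tf(t,X_t)\,\dif t\Big|\preceq\sup_j\|\Lambda_jf\|_{(a')}
\preceq\|f\|_{(a')} .
$$
Thus {\bf K}$(a')$ holds. Starting from $a=0$, we reach $a'=a_0$ in finitely many
steps. Taking $f\in C_c^\infty(\R^d)$ shows that the expected occupation measure of
$X$ is absolutely continuous. Finally, use the first of the two inequalities with
$f=\phi_{1/n}*\varrho$, and apply Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

\begin{proof}
Weak solutions exist by Theorem \ref{main1}, because {\bf(H$^b_3$)} implies
{\bf(H$^b_1$)}. By the Yamada--Watanabe theorem \cite{Kur2}, it is enough to prove
pathwise uniqueness. Let $X,Y$ be solutions with the same noise and starting point,
and put $Z:=X-Y$.

{\it Step 1: linearization.} For $j\geq-1$, with $\ell:=2^{-j}\wedge1$ and $w:=x-y$,
define the matrix
\begin{align*}
F^j(t,x,y):={}&\chi(w/\ell)\int_0^1\nabla\Lambda_jb(t,y+\theta w)\,\dif\theta\\
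&+\big(1-\chi(w/\ell)\big)
\big(\Lambda_jb(t,x)-\Lambda_jb(t,y)\big)\frac{w^{\top}}{|w|^2}.
\end{align*}
Then $F^j(t,x,y)w=\Lambda_jb(t,x)-\Lambda_jb(t,y)$. Put $F^j_t:=F^j(t,X_t,Y_t)$,
$A^j_t:=\int_0^tF^j_u\,\dif u$ and $\lambda:=1/2+\eps$. We claim that
\begin{align}\label{sum}
\sum_{j\geq-1}[A^j]<\infty\quad\text{almost surely.}
\end{align}
The matrix $F^{-1}$ is bounded. For $j\geq0$, \eqref{poi} and \eqref{bern} show that
the entries of $F^j$ satisfy the assumptions of Lemma \ref{smooth} with
$g=C\ell^{-1}|\Lambda_jb|$. Here $\|g\|_{(a_0/2)}\preceq\ell^{-a_0/2}$. We use that
lemma with $a=a_0$ and $a'=a_0/2$. Put
$$
\tilde F_u:=F^j_u-\E[F^j_u\,|\,\sF_{(u-h)^+}],\qquad
\tilde A_t:=\int_0^t\tilde F_u\,\dif u .
$$
By \eqref{s2}, the expected total variation of $A^j-\tilde A$ is at most
$C\ell^{2\eps}$. The variables $\tilde F_u$ and $\tilde F_v$ are orthogonal when
$|u-v|\geq h$, so
$$
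\E|\tilde A_t-\tilde A_u|^2\preceq\big(h\wedge(t-u)\big)\int_u^t\E|F^j_v|^2\,\dif v,
\qquad u<t .
$$
By \eqref{var} and \eqref{s1},
$$
\E\big([\tilde A]^2\big)\preceq\ell^{-a_0}\int_0^\infty(h\wedge v)v^{-2\lambda}\dif v
\preceq\ell^{-a_0}h^{1-2\eps}\leq\ell^{4\eps}.
$$
So the expectation of $[A^j]$ is at most $C2^{-2\eps j}$, which proves \eqref{sum}.

{\it Step 2: variation of constants.} Let $M^n$ solve
$\dot M^n=-M^n\sum_{j\leq n}F^j_t$ with $M^n_0={\rm Id}$. By \eqref{young} and
\eqref{sum}, the adapted increasing process
$$
\Gamma_t:=\sup_n\sup_{u\leq t}\big(|M^n_u|+|(M^n_u)^{-1}|\big)
$$
is almost surely finite on $[0,T]$. By Lemma \ref{krylov}, so is
$U_t:=\int_0^t(\varrho(X_u)+\varrho(Y_u))\dif u$, and $X_t,Y_t$ are Lebesgue points of
$\varrho$ for almost all $t$. Let $J$ and $V$ be as in \eqref{L1}, with
$\sigma'_t=\sigma(t,X_{t-},z)$ and $\sigma''_t=\sigma(t,Y_{t-},z)$. Then \eqref{lip}
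gives $\dif\hat V\leq2|Z|\,\dif U$. In particular $J$ has finite variation. With
$b^{>n}:=\sum_{j>n}\Lambda_jb$, the product rule gives
$$
M^n_tZ_t=\int_0^tM^n_u\big(b^{>n}(u,X_u)-b^{>n}(u,Y_u)\big)\dif u
+\int_0^tM^n_u\,\dif J_u .
$$
Since $b^{>n}\to0$ uniformly, we obtain $|Z_t|\leq\Gamma_t^2\,{\rm Var}_{[0,t]}J$.
Hence $1\wedge|Z_t|\leq\Gamma_t^2V_t$.

Let $\tau$ be the first time at which $\Gamma+U>N$ or $|Z|>1$, capped at $T$. Before
$\tau$ we have $\dif\hat V\leq2N^2V\dif U$. So $\e^{-2N^2U}V$, stopped at $\tau$, is a
non-negative local supermartingale starting from $0$. It vanishes, and therefore $Z=0$
on $[0,\tau]$. By right-continuity, the stopping cannot be caused by $Z$. Letting
$N\to\infty$ gives $Z=0$ on $[0,T]$.
\end{proof}

\begin{remark}\label{last}\rm
The proof is unchanged if $b$ is a finite sum of drifts satisfying {\bf(H$^b_3$)}: one
chooses $a_0$ to suit all the summands. This covers the drift $b-\bar b$ of Remark
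\ref{conv} when $\alpha<1$. Indeed, $\bar b$ is bounded, so $\Lambda_{-1}\bar b$
satisfies {\bf(H$^b_3$)} with $p=\infty$. Also
$|\bar b(t,x)-\bar b(t,y)|\leq\md_t(x,y)$. By the proof of Lemma \ref{morrey},
$\bar b-\Lambda_{-1}\bar b$ is then bounded in
$B^s_{q,\infty}\subseteq B^{s-d/(2q)}_{2q,\infty}$ for every $s<1$. Taking $s$ close
to $1$ gives {\bf(H$^b_3$)} with $p=2q$.
\end{remark}

\end{document}
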